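\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\DTD}{\mathrm{DTD}}
\newcommand{\Qbar}{\bar{\mathcal{Q}}}

\title{The worst-case cost of expected capacity constraints in the vehicle routing problem with stochastic demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Models of the vehicle routing problem with stochastic demands (VRPSD) commonly forbid routes whose expected demand exceeds the vehicle capacity. Hoogendoorn and Spliet showed that this restriction can multiply the optimal value by a factor arbitrarily close to 3, and asked for the worst case. Legault, Jodiawan, C\^ot\'e, and Coelho proved that the factor is 3 in the limit of many i.i.d.\ customers in the Euclidean plane, and left arbitrary instances open. We prove that the factor is at most 3 on every instance, under both the detour-to-depot and the optimal restocking policies. The bound allows asymmetric travel costs and fixed recourse penalties. For distance-based recourse costs, it also allows arbitrarily correlated demands. More generally, if a route may carry an expected demand of $f$ times the capacity, the worst-case factor is exactly $1+2/f$, for every $f>0$ under optimal restocking and for every $f\le 3$ under detour-to-depot. We show that this formula fails under detour-to-depot when $f$ is large. Finally, we compute the exact asymptotic cost per customer of the constrained problem in the i.i.d.\ Euclidean setting, for which only an interval was known.
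\end{abstract}

\textit{Keywords: } Vehicle routing problem, Stochastic demands, Expected capacity constraints, Worst-case analysis, Tour partitioning

\section{Introduction}\label{sec:intro}

In the vehicle routing problem with stochastic demands (VRPSD), routes are planned from demand distributions, and a vehicle learns what a customer needs only when it gets there. A vehicle that runs short must reload at the depot. The \textit{detour-to-depot} (DTD) policy \citep{dror1989} reloads only when a demand cannot be met. The \textit{optimal restocking} (OR) policy \citep{yee1980,yang2000} also reloads between customers whenever this lowers the expected cost.

Since reloading is allowed, a route of any size can be executed. Most exact algorithms nevertheless impose the \textit{expected capacity constraints} (ECCs), which limit the expected demand of a route to the vehicle capacity $Q$, or more generally to $fQ$ for a \textit{load factor} $f$. The problem without this limit is the \textit{basic}-VRPSD. This paper determines how much the ECCs can cost.

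\paragraph{The cost of the ECCs.} \citet{hoogendoorn2025} studied the ratio between the optimal values with and without the ECCs, for $f=1$ and a free number of routes. For both policies, they gave instances on which it tends to 3, and asked for its supremum. The closest work to ours is that of \citet{legault2025}, who consider $n$ i.i.d.\ customers in a compact subset of the plane and let $n$ tend to infinity. They confine the cost per customer under the ECCs to an interval (their Theorem~12) and deduce that the worst limiting ratio is 3 (their Corollary~1). They leave open whether 3 is an upper bound for arbitrary instances. In their regime, the length of a traveling salesman tour is negligible. On a general instance it can be as large as the optimal value, and accounting for it is the main difficulty.

\paragraph{Related worst-case analyses.} Tour partitioning goes back to \citet{haimovich1985} and, for unequal demands, to \citet{altinkemer1987}. \citet{bertsimas1992} and \citet{gupta2012} control recourse costs by varying the initial load of the vehicle. For distance-based costs, combining these two techniques bounds the ratio by 4 under the OR policy. Other analyses measure the benefit of split deliveries \citep{archetti2006} and of preventive restocking \citep{bertazzi2020}. Recently, \citet{zhao2026} obtained tight factors of 2 and 3 between fixed-order and fully adaptive policies, for splittable and unsplittable deliveries, in a model without ECCs. \citet{ota2025} extended the theory of superadditive recourse functions of \citet{legault2025} to fixed fleets and studied correlated demands. To our knowledge, the question of \citet{hoogendoorn2025} has remained open for both policies.

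\paragraph{Contributions.}
\begin{enumerate}
\item \textbf{Worst-case ratio:} We prove that the ECCs multiply the optimal value by at most 3 on every instance, under both policies. This matches the known lower bound and settles the question.
\item \textbf{Load factors:} We show that the worst-case ratio equals $1+2/f$ for all $f>0$ under the OR policy, and for all $f\le3$ under the DTD policy. An instance with four customers disproves the formula under the DTD policy for every $f>24$.
\item \textbf{Correlated demands:} Our DTD bound uses no independence. For distance-based costs, it compares a DTD solution satisfying the ECCs with any basic solution, even one whose restocking decisions anticipate all demands. We also show that an optimal solution of the deterministic problem on mean demands, executed with optimal restocking, is within a factor 3 of the basic optimum.
\item \textbf{Asymptotic analysis:} In the setting of \citet{legault2025}, we prove that the cost per customer under the ECCs converges, and we give its limit in closed form. The limit is the same for both policies.
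\end{enumerate}

\paragraph{Outline.} Section~\ref{sec:problem} describes the model and states the main theorem. Section~\ref{sec:levels} decomposes the cost of a route into levels. Sections~\ref{sec:OR} and~\ref{sec:DTD} prove the upper bounds for the OR and DTD policies, and Section~\ref{sec:tight} gives the lower bounds. Section~\ref{sec:asymptotic} derives the asymptotic rate, and Section~\ref{sec:conclusion} lists what remains open.

\section{Problem definition}\label{sec:problem}

Section~\ref{subsec:setup} fixes the notation, Section~\ref{subsec:recourse} describes the two policies, and Section~\ref{subsec:main} states the main result.

\subsection{Setup and definitions}\label{subsec:setup}

\paragraph{Costs.} The depot is node $0$ and the customers form the set $N=\{1,\dots,n\}$. The travel costs $c_{i,j}\ge0$ obey the triangle inequality, but need not be symmetric. For distinct customers $i$ and $j$, let
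\[
d_i:=c_{i,0}+c_{0,i},\qquad d_{i,j}:=c_{i,0}+c_{0,j}-c_{i,j}
\]
be the extra distances incurred by going to the depot from $i$ and back, and on the way from $i$ to $j$. The inequalities $c_{i,j}\le c_{i,0}+c_{0,j}$, $c_{0,j}\le c_{0,i}+c_{i,j}$, and $c_{i,0}\le c_{i,j}+c_{j,0}$ give
\begin{equation}\label{eq:detour}
0\le d_{i,j}\le\min\{d_i,d_j\}.
\end{equation}

\paragraph{Demands.} Customer $i$ has a random demand $\xi_i\ge0$ with finite mean $\mu_i$. Demands are independent unless we state otherwise, and may exceed the capacity $Q>0$. For a set or sequence $S$ of customers, $\xi(S)$ and $\mu(S)$ are its total demand and total expected demand.

\paragraph{Routes.} We identify a route with the sequence $p$ of its customers, and write $L(p)$ for the length of the tour $(0,p,0)$. A \textit{solution} is a collection of any number of routes that partition $N$. It is \textit{$f$-feasible} if $\mu(p)\le fQ$ for each of its routes. Whenever a load factor $f$ is considered, we assume $\max_i\mu_i\le fQ$, so that such solutions exist. Routes are oriented. For symmetric costs, optimizing over oriented routes gives the model of \citet{legault2025}.

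\subsection{Recourse function}\label{subsec:recourse}

Each vehicle leaves the depot full. If it reaches customer $i$ with load $q$ and finds demand $s$, it makes $\Psi(s,q):=\max\{\lceil(s-q)/Q\rceil,0\}$ round trips to the depot and is left with load $q+Q\Psi(s,q)-s$. Each such trip is a \textit{failure} and costs $c^F_i:=b^F+d_i$. Between consecutive customers $i$ and $j$, the vehicle may refill completely by a \textit{preventive return}, which costs $c^P_{i,j}:=b^P+d_{i,j}$. The penalties satisfy $0\le b^P\le b^F$, so that $c^P_{i,j}\le c^F_i$ by \eqref{eq:detour}. Costs are \textit{distance-based} if $b^P=b^F=0$.

A \textit{restocking rule} for a route specifies where preventive returns are made, as a measurable function of the demands. It is \textit{nonanticipative} if each decision uses only the demands already observed on that route. The DTD policy makes no preventive return. The OR policy is a nonanticipative rule of minimum expected cost. We write $\Qbar^\pi_p$ for the expected recourse cost of route $p$ under policy $\pi\in\{\DTD,\OR\}$. Private randomization cannot beat $\Qbar^{\OR}_p$, as one sees by conditioning on the random choices.

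Let $g(s):=\Psi(s,Q)=\max\{\lceil s/Q\rceil-1,0\}$. Under the DTD policy, the number of failures on an initial part $S$ of a route is $g(\xi(S))$. The function $g$ is nondecreasing, and for all $s,s'\ge0$,
\begin{equation}\label{eq:g}
g(s)\le s/Q,\qquad g(s)+g(s')\le g(s+s')\le g(s)+g(s')+1.
\end{equation}

\subsection{Main result}\label{subsec:main}

The cost of a solution under policy $\pi$ is the sum of $L(p)+\Qbar^\pi_p$ over its routes. Let $V^\pi$ be the minimum cost of a solution, and $V^\pi_f$ the minimum cost of an $f$-feasible solution. Define
\[
r^\pi(f):=\sup\ V^\pi_f/V^\pi,
\]
where the supremum ranges over all instances with $\max_i\mu_i\le fQ$ and $V^\pi>0$.

\begin{theorem}\label{thm:main}
The worst-case ratios satisfy:
\begin{enumerate}
\item[(i)] $r^{\OR}(f)=1+2/f$ for every $f>0$;
\item[(ii)] $r^{\DTD}(f)=1+2/f$ for $0<f\le3$;
\item[(iii)] $\max\{1+2/f,\,13/12\}\le r^{\DTD}(f)\le5/3$ for $f>3$.
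\end{enumerate}
In particular, $r^{\OR}(1)=r^{\DTD}(1)=3$. All three statements remain true if the supremum is restricted to symmetric, distance-based costs and integer demands.
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{thm:OR} and~\ref{thm:DTD}. The lower bounds are Propositions~\ref{prop:tight} and~\ref{prop:large}, whose instances belong to the restricted class.
\end{proof}

\section{Level decomposition of a route}\label{sec:levels}

This section reduces comparisons of costs to comparisons of counts on subpaths. Nothing in it uses independence.

Fix a route and relabel its customers so that $p=(1,\dots,t)$. Its \textit{sites} are the customers $j$ and the \textit{links} $(j,j+1)$. The \textit{height} $d_\sigma$ of a site $\sigma$ is $d_j$ or $d_{j,j+1}$, respectively. For a subpath $I=[a,b]:=(a,\dots,b)$, the sites of $I$ are its customers and the links joining two of them. If $w$ assigns a number to each site, $w(I)$ denotes the sum over the sites of $I$.

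\begin{definition}[Level subpaths]
For $h\ge0$, $\mathcal I(h)$ is the collection of maximal subpaths of $p$ whose sites all have height greater than $h$.
\end{definition}

The next lemma combines the savings identity of \citet{clarke1964} with integration over heights. It lets us count as one does, edge by edge, for vehicle routing on trees \citep{labbe1991}.

\begin{lemma}\label{lem:levels}
For any nonnegative weights $w$ on the sites of $p$,
\begin{equation}\label{eq:levels}
L(p)=\int_0^\infty|\mathcal I(h)|\,dh,\qquad \sum_\sigma w_\sigma d_\sigma=\int_0^\infty\sum_{I\in\mathcal I(h)}w(I)\,dh.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:detour}, a link of height greater than $h$ joins two customers of height greater than $h$. Hence every site of height greater than $h$ is a site of exactly one member of $\mathcal I(h)$, which gives the second identity. Each member has one more customer than it has links, so
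\[
|\mathcal I(h)|=|\{j:d_j>h\}|-|\{j:d_{j,j+1}>h\}|.
\]
The integral of the right-hand side is $\sum_{j\le t}d_j-\sum_{j<t}d_{j,j+1}$, which equals $L(p)$ by the definition of the heights.
\end{proof}

Now execute $p$ with any restocking rule, possibly anticipative. Let $R_\sigma$ be the number of returns to the depot at site $\sigma$, that is, failures at a customer or preventive returns on a link. Let $\nu_\sigma:=\E[R_\sigma]$, which is finite because $R_j\le1+\xi_j/Q$. By Lemma~\ref{lem:levels}, the expected distance traveled is
\begin{equation}\label{eq:D}
D:=L(p)+\sum_\sigma\nu_\sigma d_\sigma=\int_0^\infty\sum_{I\in\mathcal I(h)}\bigl(1+\nu(I)\bigr)\,dh.
\end{equation}

\begin{lemma}\label{lem:inventory}
Every subpath $I$ of $p$ satisfies
\begin{equation}\label{eq:inventory}
g(\xi(I))\le R(I)\qquad\text{and}\qquad \mu(I)/Q\le1+\nu(I).
\end{equation}
Moreover, $\sum_{j=1}^t\mu_jd_j/Q\le D$.
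\end{lemma}

\begin{proof}
The vehicle reaches the first customer of $I$ with at most $Q$ units, and each return adds at most $Q$ units. Thus $\xi(I)\le Q(1+R(I))$. Rounding gives the first inequality and taking expectations gives the second. For the last claim, apply \eqref{eq:levels} with weight $\mu_j/Q$ on customer $j$ and weight zero on links, and compare with \eqref{eq:D}.
\end{proof}

The last claim is the radial bound of \citet{haimovich1985}. Summing it over the routes of an optimal solution gives
\begin{equation}\label{eq:radial}
\frac1Q\sum_{i\in N}\mu_id_i\le V^{\OR}.
\end{equation}

\section{Worst-case analysis under the OR policy}\label{sec:OR}

Under the OR policy, cutting a route into subpaths never increases its total recourse cost. This is the superadditivity property discovered by \citet[Lemma~1 and Theorem~3]{legault2025}. Applied to an optimal basic solution, it shows that a partition costs only the added distance. We first restate their argument as a coupling, which also covers asymmetric costs.

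\begin{lemma}\label{lem:coupling}
(i) If $p$ is the concatenation of $p_1,\dots,p_m$, then $\sum_{k=1}^m\Qbar^{\OR}_{p_k}\le\Qbar^{\OR}_p$. (ii) For distance-based costs, every route $p$ satisfies $\Qbar^{\OR}_p\le\sum_{i\in p}\mu_id_i/Q$.
\end{lemma}

\begin{proof}
Suppose that a virtual vehicle serves a path, starting with any load in $[0,Q]$. A real vehicle that starts full can imitate it while reaching every customer with at least the virtual load. Indeed, at a customer $j$, the real vehicle then has either as many failures as the virtual one, or one fewer. In the first case, it still has the larger load after service, and it copies the virtual decision on the next link. In the second case, it makes a preventive return on the next link, if there is one, at a cost no greater than the saved $c^F_j$. The real recourse cost is thus at most the virtual recourse cost at the sites of the path, for every realization. The real rule is nonanticipative if the virtual one is.

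(i) To serve $p_k$, let the virtual vehicle follow the OR policy of $p$, with the demands that precede $p_k$ replaced by private samples from their distributions. By independence, its expected cost at the sites of $p_k$ is that of the OR policy on $p$. This cost therefore bounds $\Qbar^{\OR}_{p_k}$, and we sum over $k$.

(ii) As in \citet{gupta2012}, let the virtual vehicle follow the DTD policy from a load $q$ drawn uniformly from $[0,Q]$. Its failures at customer $i$ correspond to the points of $q+Q\mathbb Z$ in an interval of length $\xi_i$ that does not depend on $q$. Their expected number is $\mu_i/Q$.
\end{proof}

\begin{theorem}\label{thm:OR}
For every instance and every $f>0$,
\[
V^{\OR}_f\le V^{\OR}+\frac{2}{fQ}\sum_{i\in N}\mu_id_i\le\Bigl(1+\frac2f\Bigr)V^{\OR}.
\]
\end{theorem}

\begin{proof}
Let $p=(1,\dots,t)$ be a route of an optimal basic solution. We partition it in the manner of \citet{altinkemer1987}. Put $M_j:=\mu_1+\dots+\mu_j$ and $M_0:=0$, and draw $U$ uniformly from $[0,fQ)$. Mark customer $j$ if $(M_{j-1},M_j]$ contains a point of $U+fQ\mathbb Z$. This happens with probability $\mu_j/(fQ)$. Cut all links incident to marked customers, and use each resulting subpath as a route.

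Such a subpath is either a single marked customer or a run $[a,b]$ of unmarked customers. In the latter case, $(M_{a-1},M_b]$ contains no point of $U+fQ\mathbb Z$, so $\mu([a,b])<fQ$. The routes thus respect the load factor. Cutting a link adds its height to the total length. By \eqref{eq:detour}, the expected increase is at most $\sum_{j}2d_j\mu_j/(fQ)$, and some value of $U$ does at least this well. By Lemma~\ref{lem:coupling}(i), the recourse cost does not increase. Summing over the routes gives the first inequality, and \eqref{eq:radial} gives the second.
\end{proof}

\section{Worst-case analysis under the DTD policy}\label{sec:DTD}

The argument of Section~\ref{sec:OR} does not apply to the DTD policy, whose recourse function is not superadditive \citep[Proposition~3]{legault2025}. A cut changes the load of the vehicle, and can move a later failure from a nearby customer to a remote one. We instead place the cuts according to the expected returns $\nu$ of the basic solution. This saves enough distance to pay for the displaced failures. Throughout this section,
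\[
\lambda:=\max\{2/f,\,2/3\}.
\]

\begin{theorem}\label{thm:DTD}
For any joint distribution of the demands and every $f>0$,
\[
V^{\DTD}_f\le(1+\lambda)V^{\DTD}.
\]
If $b^P=b^F$, then $V^{\DTD}_f$ is at most $1+\lambda$ times the expected cost of any solution executed with any restocking rules, even anticipative ones. In particular, $V^{\OR}_f\le V^{\DTD}_f\le(1+\lambda)V^{\OR}$ in this case.
\end{theorem}

Section~\ref{subsec:procedure} describes the partitioning procedure. Sections~\ref{subsec:operations} and~\ref{subsec:failures} bound the number of operations and failures it creates on a subpath, and Section~\ref{subsec:proof} completes the proof.

\subsection{Partitioning procedure}\label{subsec:procedure}

Fix a route $p=(1,\dots,t)$ and a restocking rule, with $R$, $\nu$, and $D$ as in Section~\ref{sec:levels}. Assign to each customer $j$ an interval $[x_j,y_j]$ of the real line by
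\[
x_1:=0,\qquad y_j:=x_j+\lambda\nu_j,\qquad x_{j+1}:=y_j+\lambda\nu_{j,j+1}.
\]
For $a\le b$, we then have
\begin{equation}\label{eq:xy}
y_b-x_a=\lambda\,\nu([a,b]).
\end{equation}
Draw $U$ uniformly from $[0,1)$, independently of the demands, and call the points of $U+\mathbb Z$ \textit{tokens}.

Algorithm~\ref{alg:partition} scans the customers with one open route $J$ and a current token $\tau$. It uses two \textit{operations}: \textit{cutting} a link, and \textit{isolating} a customer on a route of its own. When a customer does not fit in $J$, the procedure closes whichever of the two has the larger expected demand. This is the Smart Next Fit rule from bin packing \citep{ramanan1989}. In addition, it starts a new route whenever the current token has been left behind.

\begin{algorithm}[ht]
\caption{Partitioning of route $p=(1,\dots,t)$}\label{alg:partition}
\begin{algorithmic}[1]
\State $J\gets()$; $\tau\gets U$
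\For{$j=1,\dots,t$}
  \If{$\tau<x_j$} \Comment{restart at $j$}
    \State Cut link $(j-1,j)$ and charge this operation to $\tau$
    \State Close $J$; $J\gets()$; $\tau\gets$ the smallest token in $[x_j,\infty)$
  \EndIf
  \If{$\mu(J)+\mu_j\le fQ$}
    \State Append $j$ to $J$
  \Else \Comment{overflow at $j$}
    \If{$\mu(J)\ge\mu_j$}
      \State Cut link $(j-1,j)$; close $J$; $J\gets(j)$
    \Else
      \State Isolate $j$, that is, close the route $(j)$ and keep $J$ open
    \EndIf
    \State Charge this operation to $\tau$; $\tau\gets\tau+1$
  \EndIf
\EndFor
\State Close $J$
\end{algorithmic}
\end{algorithm}

No restart occurs at $j=1$. Since $\mu_j\le fQ$, a customer always fits in an empty route, so a restart and an overflow never occur at the same customer. Every closed route respects the load factor.

The cuts divide $p$ into \textit{segments}. The customers of a segment that are not isolated form one route, in the order of $p$. Let $O_\sigma\in\{0,1\}$ indicate an operation at site $\sigma$. A cut adds the height of its link to the total length. By the triangle inequality, isolating $j$ adds at most $d_j$. The new routes therefore have total length at most
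\begin{equation}\label{eq:length}
L(p)+\sum_\sigma O_\sigma d_\sigma.
\end{equation}

\subsection{Number of operations}\label{subsec:operations}

\begin{lemma}\label{lem:token}
A restart at $j$ is charged to a token in $[x_{j-1},x_j)$. An overflow at $j$ is charged to a token in $[x_j,\,y_j+\lambda-1)$. No token is charged twice.
\end{lemma}

\begin{proof}
The current token increases after each charge and never decreases. It is at least $x_j$ once the restart step for customer $j$ is complete. This proves everything except the upper bound for an overflow.

Let $a\le j$ be the customer at which the latest restart occurred, with $a=1$ if there was none. Suppose that the overflow at $j$ is the $k$-th since then. When $a$ was appended, the current token lay in $[x_a,x_a+1)$. It has since increased by $k-1$, so $\tau<x_a+k$.

Each of the $k-1$ earlier overflows closed the larger of two sets whose expected demands sum to more than $fQ$. It thus closed a route with expected demand greater than $fQ/2$. At the present overflow, $\mu(J)+\mu_j>fQ$. All these customers are distinct and belong to $[a,j]$. Since $f/2\ge1/\lambda$, inequalities \eqref{eq:inventory} and \eqref{eq:xy} give
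\[
\frac{k+1}{\lambda}<\frac{\mu([a,j])}{Q}\le1+\frac{y_j-x_a}{\lambda}.
\]
Hence $\tau<x_a+k<y_j+\lambda-1$.
\end{proof}

\begin{lemma}\label{lem:operations}
Every subpath $I$ of $p$ satisfies $\E[O(I)]\le\lambda\nu(I)+\max\{\lambda-1,0\}$.
\end{lemma}

\begin{proof}
Write $I=[a,b]$. An operation at a site of $I$ comes from a restart at some $j$ with $a<j\le b$, or from an overflow at some $j$ with $a\le j\le b$. By Lemma~\ref{lem:token}, these operations are charged to distinct tokens in $[x_a,\,y_b+\max\{\lambda-1,0\}]$. The expected number of tokens in an interval is its length, and \eqref{eq:xy} gives the result.
\end{proof}

\subsection{Number of failures}\label{subsec:failures}

Execute the new routes under the DTD policy. Let $F_j$ be the number of failures at customer $j$, and set $F_\sigma:=0$ on links. For a new route $J$ and a subpath $I=[a,b]$ of $p$, the number of failures of $J$ at customers of $I$ is
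\begin{equation}\label{eq:failures}
g\bigl(\xi(J\cap[1,b])\bigr)-g\bigl(\xi(J\cap[1,a-1])\bigr).
\end{equation}

\begin{lemma}\label{lem:pathwise}
Let $I=[a,b]$. For every value of $U$ and every realization of the demands:
\begin{enumerate}
\item[(i)] $F(I)\le R(I)+1$;
\item[(ii)] $F(I)\le R([a',b])$ for every $a'\le a$ that is the first customer of a segment.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $J$ has no customer before $a$, then \eqref{eq:failures} equals $g(\xi(J\cap I))$. Otherwise, it is at most $g(\xi(J\cap I))+1$ by \eqref{eq:g}. At most one route has customers both before $a$ and in $I$, because such a route comes from the segment containing $a-1$ and $a$. Summing over the routes that meet $I$ and using \eqref{eq:g} and \eqref{eq:inventory}, we get $F(I)\le g(\xi(I))+1\le R(I)+1$.

(ii) No route that meets $I$ has a customer before $a'$. Therefore,
\[
F(I)\le\sum_Jg\bigl(\xi(J\cap[a',b])\bigr)\le g\bigl(\xi([a',b])\bigr)\le R([a',b]).\qedhere
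\]
\end{proof}

Part (i) suffices for $f\le2$, and in particular for the usual ECCs. For larger load factors, we also use part (ii) and show that a segment is likely to start shortly before $I$.

\begin{lemma}\label{lem:failures}
Every subpath $I$ of $p$ satisfies $\E[F(I)]\le\nu(I)+\min\{\lambda,1\}$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$, take expectations in Lemma~\ref{lem:pathwise}(i). Assume now that $2/3\le\lambda<1$, and write $I=[a,b]$. Let $e:=\E[F(I)\mid U]-\nu(I)$. We must show that $\E[e]\le\lambda$. By Lemma~\ref{lem:pathwise} and \eqref{eq:xy},
\begin{equation}\label{eq:excess}
e\le1,\qquad\text{and}\qquad e\le(x_a-x_{a'})/\lambda\quad\text{if $a'\le a$ starts a segment.}
\end{equation}

Call a customer $j$ \textit{heavy} if $y_j-x_j>1-\lambda$. By Lemma~\ref{lem:token}, overflows occur only at heavy customers. Let $j^*$ be the last heavy customer before $a$, and put $z:=x_a-y_{j^*}\ge0$. If there is no such customer, put $z:=+\infty$. Note that $z$ does not depend on $U$. Let $\tau^-$ be the largest token below $x_a$. The gap $u:=x_a-\tau^-$ is uniform on $(0,1]$. We claim that
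\begin{equation}\label{eq:claim}
u\le z+1-\lambda\quad\Longrightarrow\quad e\le\min\{u,z\}/\lambda.
\end{equation}

\emph{Proof of the claim.} If $j^*$ exists, the hypothesis reads $\tau^-\ge y_{j^*}+\lambda-1$. By Lemma~\ref{lem:token}, every overflow before $a$ is then charged to a token smaller than $\tau^-$. If $j^*$ does not exist, there is no overflow before $a$.

Let $a'\le a$ be the first customer with $x_{a'}>\tau^-$. If $a'=1$, it starts a segment. Otherwise $\tau^-\ge x_1=0$, so the current token is initially at most $\tau^-$. It can move beyond $\tau^-$ only through an overflow charged to $\tau^-$, or through a restart at a customer $j$ with $x_j>\tau^-$. Neither happens before $a'$. A restart thus occurs at $a'$, which again starts a segment.

By the choice of $a'$, we have $x_a-x_{a'}<u$. If $j^*$ exists, then $\tau^-\ge y_{j^*}+\lambda-1>x_{j^*}$, since $j^*$ is heavy. Hence $a'>j^*$ and $x_a-x_{a'}\le x_a-y_{j^*}=z$. Now \eqref{eq:excess} gives \eqref{eq:claim}.

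\emph{Averaging over $u$.} If $z\ge\lambda$, the hypothesis of \eqref{eq:claim} always holds, and
\[
\E[e]\le\int_0^1\min\{1,u/\lambda\}\,du=1-\frac\lambda2\le\lambda.
\]
If $z<\lambda$, we split $(0,1]$ at $z$ and at $z+1-\lambda$ to obtain
\[
\E[e]\le\frac{z^2}{2\lambda}+(1-\lambda)\frac z\lambda+(\lambda-z)=\lambda-\frac{z}{2\lambda}(4\lambda-2-z)\le\lambda.
\]
The last step uses $z<\lambda\le4\lambda-2$.
\end{proof}

\subsection{Upper bound and consequences}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:DTD}]
Take a solution with restocking rules, and assume either that these rules are the DTD policy or that $b^P=b^F$. Apply Algorithm~\ref{alg:partition} to one of its routes $p$. Since $\max\{\lambda-1,0\}+\min\{\lambda,1\}=\lambda$, Lemmas~\ref{lem:operations} and~\ref{lem:failures} show that every subpath $I$ satisfies
\[
\E\bigl[1+O(I)+F(I)\bigr]\le(1+\lambda)\bigl(1+\nu(I)\bigr).
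\]
By \eqref{eq:length}, Lemma~\ref{lem:levels}, and \eqref{eq:D}, the expected distance traveled on the new routes, including failures, is at most
\[
\int_0^\infty\sum_{I\in\mathcal I(h)}\E\bigl[1+O(I)+F(I)\bigr]\,dh\le(1+\lambda)D.
\]
Fix a value of $U$ for which the conditional expected distance is at most $(1+\lambda)D$.

It remains to compare penalties. Lemma~\ref{lem:pathwise}(ii), with $I=p$ and $a'=1$, shows that the new routes have at most $R(p)$ failures in total. Under either assumption, the original route pays $b^F$ for each of its $R(p)$ returns. The penalties thus do not increase. Summing over the routes of the original solution yields an $f$-feasible solution with the required cost.
\end{proof}

The bound on the number of operations also gives a guarantee for planning on mean demands. Let $V^{\mathrm{CVRP}}$ be the minimum total length of a $1$-feasible solution. This is the optimal value of the deterministic capacitated vehicle routing problem (CVRP) with demands $\mu_i$.

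\begin{corollary}\label{cor:mean}
Assume that costs are distance-based and that $\max_i\mu_i\le Q$. Then $V^{\mathrm{CVRP}}\le2V^{\OR}$, and every optimal CVRP solution costs at most $3V^{\OR}$ under the OR policy.
\end{corollary}

\begin{proof}
Apply Algorithm~\ref{alg:partition} with $f=1$ to the routes of an optimal basic solution under the OR policy. Here $\lambda=2$, so Lemma~\ref{lem:operations} gives $\E[1+O(I)]\le2(1+\nu(I))$. By \eqref{eq:length}, Lemma~\ref{lem:levels}, and \eqref{eq:D}, the new routes have expected total length at most $2V^{\OR}$. This proves the first claim. By Lemma~\ref{lem:coupling}(ii) and \eqref{eq:radial}, the OR recourse cost of any solution is at most $V^{\OR}$, which proves the second.
\end{proof}

\section{Tightness of the bounds}\label{sec:tight}

We first match the upper bound $1+2/f$. For $f=1$, this lower bound is due to \citet[Theorem~5]{hoogendoorn2025}; see also \citet[Proposition~7]{legault2025}. Like theirs, our instances place all customers at one point.

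\begin{proposition}\label{prop:tight}
For every $f>0$ and $\pi\in\{\DTD,\OR\}$, we have $r^\pi(f)\ge1+2/f$.
\end{proposition}

\begin{proof}
Take $Q=1$, distance-based costs, and $n$ customers at a common location at distance $1/2$ from the depot. Fix $\mu\in(f/2,f]$ and an integer $K\ge\mu$. Let each demand equal $K$ with probability $\mu/K$, and $0$ otherwise. No two customers can share a route of an $f$-feasible solution, so $V^\pi_f=n\bigl(1+(K-1)\mu/K\bigr)$. A single route gives $V^\pi\le1+\E[g(\xi(N))]\le1+n\mu$. Therefore,
\[
r^\pi(f)\ge\frac{1+\mu-\mu/K}{\mu+1/n}.
\]
Let $n$ and $K$ tend to infinity, and then let $\mu$ decrease to $f/2$.
\end{proof}

The same instances show that the factor 3 in Corollary~\ref{cor:mean} is best possible.

By Theorem~\ref{thm:OR}, the worst-case ratio under the OR policy tends to 1 as $f$ grows. This is false under the DTD policy, because a DTD vehicle can benefit from having less load.

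\begin{proposition}\label{prop:large}
For every $f\ge1/3$, we have $r^{\DTD}(f)\ge13/12$. In particular, $r^{\DTD}(f)>1+2/f$ for $f>24$.
\end{proposition}

\begin{proof}
Take $Q=3$ and the symmetric, distance-based costs
\[
c_{0,1}=c_{0,3}=3,\qquad c_{0,2}=c_{1,2}=c_{2,3}=2,\qquad c_{1,3}=4,
\]
which obey the triangle inequality. A fourth customer is located at the depot. Let $\xi_1=\xi_3=1$, and let $\xi_2$ equal $0$ or $2$ with probability $1/2$ each. Let $\xi_4=1+3Z$, where $Z$ is independent of $\xi_2$, takes nonnegative integer values, and has mean $f-1/3$. Then $\mu_1=\mu_2=\mu_3=1$ and $\mu_4=fQ$.

The route $(4,1,2,3)$ has length 10. Failures at customer 4 are free, and the vehicle always leaves that customer with load 2. If $\xi_2=0$, no further failure occurs. If $\xi_2=2$, the only further failure is at customer 2 and costs 4. Hence $V^{\DTD}\le12$.

In an $f$-feasible solution, customer 4 is alone on its route. There are three cases for the other customers.
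\begin{enumerate}
\item[(i)] They form the route $(1,2,3)$ or $(3,2,1)$, of length 10. If $\xi_2=2$, a failure occurs at the last customer and costs 6. The expected cost is 13.
\item[(ii)] They form one route with customer 2 at an end, of length 11. If $\xi_2=2$, the total demand is 4, and a failure costing at least 4 occurs. The expected cost is at least 13.
\item[(iii)] They form several routes. The total length is $7+6$ if customer 2 is paired with another customer, $10+4$ if customers 1 and 3 are paired, and 16 otherwise.
\end{enumerate}
Thus $V^{\DTD}_f\ge13$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotic}

We now return to the regime of \citet{legault2025}. In this section, costs are distance-based and demands are i.i.d.\ with mean $\mu\in(0,fQ]$. A route may then contain at most $\kappa:=\lfloor fQ/\mu\rfloor$ customers. Define
\[
G_k:=1+\E\bigl[g(\xi_1+\dots+\xi_k)\bigr],\qquad\gamma:=\min_{1\le k\le\kappa}\frac{G_k}{k}.
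\]
Thus $G_k$ is the expected number of trips needed to serve $k$ customers at a common location. We first prove bounds for a fixed number of customers and arbitrary travel costs.

\begin{theorem}\label{thm:iid}
Let $L^*$ be the length of a shortest route through all customers. Then
\[
\gamma\sum_{i\in N}d_i\le V^{\OR}_f\le V^{\DTD}_f\le\gamma\sum_{i\in N}d_i+2(1+f)L^*.
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Consider a route $p$ of an $f$-feasible solution, executed under the OR policy. A subpath $I$ has $|I|\le\kappa$ customers, so \eqref{eq:inventory} gives $1+\nu(I)\ge G_{|I|}\ge\gamma|I|$. By \eqref{eq:D} and Lemma~\ref{lem:levels}, the cost of $p$ is at least $\gamma\sum_{i\in p}d_i$. Sum over the routes.

\emph{Upper bound.} Let $k$ attain the minimum that defines $\gamma$. Cut a shortest route $p$ through all customers into consecutive blocks of $k$ customers, the last of which may be smaller. Execute each block under the DTD policy, and define $O$ and $F$ as in Section~\ref{sec:DTD}.

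For a subpath $I$ of $p$, the number of blocks that meet $I$ is $1+O(I)$. All but at most two of them lie in $I$ and have exactly $k$ customers. Each block has at most $G_k-1$ failures in expectation. Hence
\[
\E\bigl[1+O(I)+F(I)\bigr]\le\bigl(|I|/k+2\bigr)G_k\le\gamma|I|+2(1+f),
\]
where we used $G_k\le1+k\mu/Q\le1+f$. Summing over $I\in\mathcal I(h)$ and integrating by Lemma~\ref{lem:levels} gives the bound.
\end{proof}

\begin{corollary}\label{cor:rate}
Let the depot be the origin of the Euclidean plane. Let the customer locations $X_1,X_2,\dots$ be i.i.d.\ in a compact set and independent of the demands, with $\bar d:=\E\|X_1\|$. Write $V^\pi_{f,n}$ for the value of $V^\pi_f$ on the first $n$ customers. For $\pi\in\{\DTD,\OR\}$,
\[
\lim_{n\to\infty}\frac{V^\pi_{f,n}}{n}=2\bar d\,\gamma\qquad\text{a.s.}
\]
\end{corollary}

\begin{proof}
Any $n$ points in a fixed bounded subset of the plane admit a tour of length $O(\sqrt n)$ \citep{few1955}, so $L^*/n\to0$. The strong law of large numbers gives $\frac1n\sum_{i\le n}d_i\to2\bar d$ almost surely. Apply Theorem~\ref{thm:iid}.
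\end{proof}

For $f=1$, \citet[Theorem~12]{legault2025} place the lower and upper limits of this sequence between $2\bar d/\kappa$ and $2\bar d(1/\kappa+\mu/Q)$. Corollary~\ref{cor:rate} identifies the limit for every demand distribution. Their interval follows from $1\le G_k\le1+k\mu/Q$.

\section{Conclusion}\label{sec:conclusion}

We have shown that the expected capacity constraints at most triple the optimal value of the VRPSD, on every instance and under both standard recourse policies. This answers the question of \citet{hoogendoorn2025} and removes the asymptotic, Euclidean, and i.i.d.\ hypotheses from the answer of \citet{legault2025}. For distance-based costs, the demands need not even be independent.

Under the OR policy, the dependence on the load factor is now fully determined. Under the DTD policy, we have not determined $r^{\DTD}(f)$ for $f>3$. The formula $1+2/f$ holds up to $f=3$ and fails beyond $f=24$, and for large $f$ the ratio lies between $13/12$ and $5/3$. Another open case is that of demands that never exceed the vehicle capacity, since the instances of Proposition~\ref{prop:tight} rely on larger demands.

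\end{document}
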